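\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{A short proof that equi-$n$-squares almost decompose into transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stein conjectured in 1975 that an $n\times n$ array containing $n$ copies of each of $n$ symbols (an equi-$n$-square) must have a transversal of size $n-1$. The conjecture is false, but in 2024 Chakraborti, Christoph, Hunter, Montgomery, and Petrov proved a strong approximate form of it: for some $\eps>0$, there are always $n-n^{1-\eps}$ disjoint transversals of size at least $n-n^{1-\eps}$.

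We give a short proof of their theorem from first principles. It rests on one second moment calculation, and needs no exponential concentration inequality, local lemma, or hypergraph colouring theorem. For large $n$, it allows any fixed $\eps<1/40$.
\end{abstract}

\section{Introduction}

An \emph{equi-$n$-square} is an $n\times n$ array whose cells hold $n$ copies of each of $n$ symbols. It is a \emph{Latin square} if no symbol is repeated within a row or a column. A set of cells is a \emph{transversal} if no two of them agree in row, column, or symbol. Settling part of the Ryser-Brualdi-Stein conjecture, Montgomery~\cite{M} proved that, for large $n$, Latin squares always have transversals of size $n-1$.

Stein~\cite{S} conjectured in 1975 that the same size can be reached in all equi-$n$-squares, and proved a lower bound of $(1-1/\mathrm{e})n$. This was raised to $2n/3$ by Aharoni, Berger, Kotlar, and Ziv~\cite{ABKZ}, and to $(3/4-o(1))n$ by Anastos and Morris~\cite{AM}. Pokrovskiy and Sudakov~\cite{PS} found counterexamples to the conjecture, and asked if $(1-o(1))n$ is nonetheless always attainable. Chakraborti, Christoph, Hunter, Montgomery, and Petrov~\cite{CCHMP} answered this with the following theorem.

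\begin{theorem}[\cite{CCHMP}]\label{thm:main}
For some $\eps>0$ and all $n$, each equi-$n$-square has at least $n-n^{1-\eps}$ pairwise disjoint transversals, each with at least $n-n^{1-\eps}$ cells.
\end{theorem}

Our purpose is to give a short and self-contained proof of Theorem~\ref{thm:main}. It shows that any fixed $0<\eps<1/40$ works once $n$ is large. We take the transversals greedily, using the following bound for a single transversal.

\begin{theorem}\label{thm:one}
There is a constant $C>0$ such that the following holds whenever $n\geq 2$ and $1\leq D\leq n$. Let $F$ be a set of cells in an equi-$n$-square which uses each row, column, and symbol at most $D$ times. Then, $F$ contains a transversal $T$ with
\[
D|T|\geq |F|-Cn^{19/10}\log n.
\]
\end{theorem}

If cells are viewed as triples (row, column, symbol), then transversals are matchings in a 3-uniform hypergraph. The difficulty is that a symbol can have a large codegree with a row or a column, so that the R\"odl nibble~\cite{R} does not apply directly. In~\cite{CCHMP}, the cells responsible are gathered into blocks, which form the edges of a bipartite multigraph. A matching in this multigraph is chosen by repeated random halving along short alternating paths, and the two ends of each chosen block are then treated as one vertex. We keep these ideas. However, the proof in~\cite{CCHMP} goes on to track three families of degree and codegree bounds through the halving. It then samples many copies of the resulting random hypergraph, makes them disjoint using the local lemma, and colours each by a theorem of Molloy and Reed~\cite{MR}.

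We avoid all of these later steps. We track just one number, the optimum of a linear program whose constraints keep the codegrees small automatically. One lemma (Lemma~\ref{lem:stable}) shows that this number is stable under weakly dependent random changes, and it analyses both the halving and the nibble. Disjointness then comes from a counting argument. We reprove only Theorem~\ref{thm:main}, and not the further results in~\cite{CCHMP} on general hypergraphs and rainbow cycles.

Several other ingredients have earlier sources. Rounding a fractional matching one binary digit at a time is a known algorithmic technique: see Fischer~\cite{F}, who also cuts long paths, and Bhattacharya, Kiss, Sidford, and Wajc~\cite{BKSW}. Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} used short alternating paths to obtain random matchings with concentration. Lemma~\ref{lem:nibble} is a quantitative case of Kahn's fractional form~\cite{K} of the Frankl-R\"odl-Pippenger theorem, and its proof uses the usual nibble. Finally, Kahn and Kayll~\cite{KK} had already combined random graph matchings with the nibble, in their work on fractional and integral covers.

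Section~\ref{sec:sketch} outlines the argument. We prove the rounding lemmas in Section~\ref{sec:round}, and deduce Theorems~\ref{thm:one} and~\ref{thm:main} in Section~\ref{sec:deduce}.

\section{Proof sketch: finding one large transversal}\label{sec:sketch}

Suppose that a symbol appears many times in some row. If we commit to using this symbol in this row, then the two behave as a single vertex, which still has many columns to choose from. We record the possible commitments as the edges of a bipartite multigraph $K$, adding a pendant edge at each row, column, and symbol for the option of leaving it uncommitted. Each cell requires two or three of these options, so the cells form a hypergraph $\cH$ with vertex set $E(K)$. If $M$ is a matching in $K$, then any matching in the induced hypergraph $\cH[M]$ is a transversal.

It is easy to write down a suitable \emph{fractional} matching $y$ in $K$. We regard its entries as capacities on the vertices of $\cH$, and let $f(y)$ be the largest total edge weight which fits within them. We also limit the weight of each edge $e$ to a fixed multiple of $\prod_{v\in e}y_v$. This limit keeps the weighted codegrees small. Moreover, it is preserved if each capacity $y_v$ is multiplied by some $\xi_v$ and the weight of each edge $e$ by $\prod_{v\in e}\xi_v$.

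If the $\xi_v$ have mean 1 and are weakly dependent, then this reweighting exceeds the new capacities only slightly on average, so $f$ barely decreases in expectation. One choice of $\xi$ removes a binary digit from $y$, and repeating it turns $y$ into a matching $M$. Another choice of $\xi$ performs a step of the nibble, and repeating it gives a large matching in $\cH[M]$.

\section{Rounding with vertex capacities}\label{sec:round}

Throughout this section, $\cH$ is a finite hypergraph with vertex set $V$ whose edges have size 2 or 3. For a non-negative vector $x$, let $|x|$ be the sum of its entries. If $x$ is indexed by edges and $y$ by vertices, write
\[
x(v)=\sum_{e\ni v}x_e,\qquad x(u,v)=\sum_{e\ni u,v}x_e,\qquad\text{and}\qquad y^U=\prod_{v\in U}y_v\quad\text{for }U\subset V.
\]
In particular, $x(v,v)=x(v)$. Products and inequalities of vectors are taken coordinatewise, and $\one_U$ is the indicator vector of $U$.

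Fix $0<\theta\leq 1/4$ and non-negative weights $w_e$, $e\in E(\cH)$, such that
\begin{equation}\label{eq:w}
w(u,v)\leq \theta^3\quad\text{for all distinct }u,v\in V.
\end{equation}
Given $y\in[0,\infty)^V$, call $x$ \emph{$y$-feasible} if
\begin{enumerate}[label=\textbf{A\arabic*}]
\item $0\leq x_e\leq w_ey^e$ for each $e\in E(\cH)$, and\label{A1}
\item $x(v)\leq y_v$ for each $v\in V$.\label{A2}
\end{enumerate}
Let $f(y)$ be the maximum of $|x|$ over all $y$-feasible $x$. Then, $0\leq f(y)\leq |y|$. Furthermore,
\begin{equation}\label{eq:lower}
f(y')\geq f(y)-|y-y'|\quad\text{whenever }0\leq y'\leq y.
\end{equation}
Indeed, write $y'=\xi y$ with $\xi\in[0,1]^V$. If $x$ is $y$-feasible, then the weights $x_e\xi^e$ are $y'$-feasible, and the total weight lost is $\sum_e x_e(1-\xi^e)\leq \sum_v x(v)(1-\xi_v)\leq |y-y'|$.

\subsection{Random changes to the capacities}

Say that a random vector $\xi\in[0,2]^V$, taking finitely many values, has \emph{dependence at most $s$} if there is a symmetric function $\rho:V\times V\to[0,\infty)$ such that
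\begin{enumerate}[label=\textbf{B\arabic*}]
\item $\sum_{u\in V}\rho(u,v)\leq s$ for each $v\in V$, and\label{B1}
\item $|\E(\xi_{v_1}\cdots\xi_{v_k})-1|\leq\sum_{i<j}\rho(v_i,v_j)$ for each $1\leq k\leq 4$ and all $v_1,\ldots,v_k\in V$, not necessarily distinct.\label{B2}
\end{enumerate}

\begin{lemma}\label{lem:stable}
Let $t\geq 1$ and $y\in[0,t]^V$. If $\xi$ has dependence at most $s$, then
\[
\E f(\xi y)\geq f(y)-7t\sqrt{s\theta^3}\,|y|.
\]
\end{lemma}

\begin{proof}
Let $\gamma=s\theta^3t^2$. As $f(y)\leq|y|$, we can assume that $\gamma\leq 1$. Take a $y$-feasible $x$ with $|x|=f(y)$, and set
\[
x'_e=x_e\xi^e\qquad\text{and}\qquad Z_v=\sum_{e\ni v}x_e(\xi^{e-v}-1).
\]
Then, $x'$ satisfies \ref{A1} for $\xi y$, and $x'(v)=\xi_v(x(v)+Z_v)\leq \xi_vy_v+2|Z_v|$. Removing weight at most $2|Z_v|$ from the edges at each vertex $v$ in turn therefore makes $x'$ feasible for $\xi y$. Thus,
\begin{equation}\label{eq:trim}
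f(\xi y)\geq |x'|-2\sum_{v}|Z_v|.
\end{equation}

By \ref{A1} and \eqref{eq:w}, we have $x(u,v)\leq\theta^3t^2y_v$ whenever $u\neq v$. Hence, by \ref{B1},
\begin{equation}\label{eq:spread}
\sum_{u\neq v}x(u,v)\rho(u,u')\leq\gamma y_v\quad\text{for all }u',v\in V.
\end{equation}
Let $\rho_e$ be the sum of $\rho$ over the unordered pairs of distinct vertices in $e$. Summing \eqref{eq:spread} over $v$, with $u'=v$, gives $\sum_ex_e\rho_e\leq\gamma|y|/2$. In particular, \ref{B2} implies that $\E|x'|\geq|x|-\gamma|y|/2$.

For any edges $e,e'\ni v$, possibly equal, expanding the product and using \ref{B2} three times gives
\[
\E\big((\xi^{e-v}-1)(\xi^{e'-v}-1)\big)\leq 2\rho_e+2\rho_{e'}+\sum_{u\in e-v}\,\sum_{u'\in e'-v}\rho(u,u').
\]
Multiply this by $x_ex_{e'}$ and sum over $e,e'\ni v$. Using \eqref{eq:spread} and $\sum_{u'\neq v}x(u',v)\leq 2x(v)\leq 2y_v$, we get
\[
\E Z_v^2\leq 4x(v)\sum_{e\ni v}x_e\rho_e+\sum_{u,u'\neq v}x(u,v)x(u',v)\rho(u,u')\leq y_va_v,
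\]
where $a_v=4\sum_{e\ni v}x_e\rho_e+2\gamma y_v$. Now, $\sum_va_v\leq 12\sum_ex_e\rho_e+2\gamma|y|\leq 8\gamma|y|$, so the Cauchy-Schwarz inequality gives
\[
\sum_v\E|Z_v|\leq\sum_v\sqrt{y_va_v}\leq\sqrt{8\gamma}\,|y|.
\]
As $\gamma/2+2\sqrt{8\gamma}\leq 7\sqrt{\gamma}$, the lemma follows by taking expectations in \eqref{eq:trim}.
\end{proof}

\subsection{Rounding the capacities to a matching}

A \emph{fractional matching} in a multigraph is an assignment of non-negative weights to its edges with total at most 1 at each vertex. Our first application of Lemma~\ref{lem:stable} makes such a vector integral.

\begin{lemma}\label{lem:round}
Suppose that $V\neq\emptyset$ is the edge set of a bipartite multigraph $K$ with $N$ vertices, and let $\ell=\lceil\log_2|V|\rceil$. For each fractional matching $y$ in $K$, there is a matching $M$ in $K$ with
\[
f(\one_M)\geq f(y)-1-15\theta N\ell.
\]
\end{lemma}

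\begin{proof}
First, round each entry of $y$ down to a multiple of $2^{-\ell}$. By \eqref{eq:lower}, this reduces $f$ by at most 1. Now suppose that $y$ is a fractional matching whose entries are multiples of $a=2^{-j}$, where $j\geq 1$. We will find a fractional matching $y'$ whose entries are multiples of $2a$, with $f(y')\geq f(y)-30\theta|y|$. As $|y|\leq N/2$, doing this $\ell$ times proves the lemma.

Call an edge $b$ of $K$ \emph{odd} if $y_b/a$ is odd, and note that there are at most $|y|/a$ odd edges. At each vertex of $K$, link the incident odd edges in pairs, leaving at most one unpaired. The links made on either side of $K$ form a matching on the set of odd edges. Together, then, the links arrange the odd edges into paths and even cycles (possibly of length 2). We can thus give each odd edge $b$ a sign $\sigma_b\in\{-1,1\}$ so that linked edges have opposite signs.

Let $r=\lceil 1/\theta\rceil$. In each of these paths and cycles with $L>1/\theta$ members, \emph{cut} the members in positions $1,r+1,2r+1,\ldots$, of which there are $\lceil L/r\rceil\leq 2\theta L$. The links divide the uncut odd edges into connected \emph{pieces}, each with at most $1/\theta$ members. Obtain $\bar y$ from $y$ by subtracting $a$ on each cut edge. By \eqref{eq:lower}, $f(\bar y)\geq f(y)-2\theta|y|$.

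For each piece $P$, choose $\tau_P\in\{-1,1\}$ uniformly and independently at random. Obtain $y'$ from $\bar y$ by adding $a\tau_P\sigma_b$ on each edge $b$ of each piece $P$. Every entry of $y'$ is a non-negative multiple of $2a$. The total weight of a linked pair is no larger in $y'$ than in $y$, as one of its members goes down by $a$ and the other goes up by at most $a$. If a vertex of $K$ has an unpaired odd edge, then its total weight in $y$ is an odd multiple of $a$, and so is at most $1-a$. Therefore, $y'$ is always a fractional matching.

Finally, $y'=\xi\bar y$, where $\xi_b=1+a\tau_P\sigma_b/y_b\in[0,2]$ if $b$ lies in a piece $P$, and $\xi_b=1$ otherwise. Regard each edge of the latter kind as a piece on its own. Entries of $\xi$ from distinct pieces are independent with mean 1, and any product of at most four entries lies in $[0,16]$. Hence, \ref{B2} holds with $\rho(b,b')=15$ if $b$ and $b'$ lie in the same piece, and $\rho(b,b')=0$ otherwise. Thus, $\xi$ has dependence at most $15/\theta$. By Lemma~\ref{lem:stable} with $t=1$, some outcome has
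\[
f(y')\geq f(\bar y)-7\sqrt{15}\,\theta|y|\geq f(y)-30\theta|y|.\qedhere
\]
\end{proof}

\subsection{Finding a matching in the hypergraph}

For $W\subset V$, let $\nu(W)$ be the size of a largest matching in $\cH[W]$. Our second application of Lemma~\ref{lem:stable} compares $\nu(W)$ with $f(\one_W)$.

\begin{lemma}\label{lem:nibble}
For each $W\subset V$, we have $\nu(W)\geq f(\one_W)-30\theta\log(1/\theta)|W|$.
\end{lemma}

\begin{proof}
For $t\geq1$, let $g(t)\geq 0$ be minimal such that
\[
\nu(W)\geq f(t\one_W)/t-g(t)\cdot t|W|\quad\text{for every }W\subset V.
\]
As $f(t\one_W)\leq t|W|$, we have $g(t)\leq 1/t$. Let $q=\exp(\theta)$. We will show that
\begin{equation}\label{eq:rec}
g(t)\leq g(qt)+21\theta^2\quad\text{for each }t\geq 1.
\end{equation}
Using this $r=\lceil\theta^{-1}\log(1/\theta)\rceil$ times gives $g(1)\leq q^{-r}+21r\theta^2\leq 30\theta\log(1/\theta)$, as required.

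Fix, then, $t\geq 1$ and $W\subset V$, and let $\phi=f(t\one_W)/t\leq|W|$. Dividing an optimal $t\one_W$-feasible vector by $t$ gives weights $z_e$, supported on $\cH[W]$, with sum $\phi$ and with $z(v)\leq1$ for each $v$. Add a singleton edge at each $v\in V$, weighted so that now $z(v)=1$. Select each edge $e$, including the singletons, independently with probability $1-q^{-z_e}$. Let $U$ be the set of vertices in no selected edge, let $W'=W\cap U$, and let $\xi=q\one_U\in[0,2]^V$. Each vertex is in $U$ with probability $1/q$, so $\E|W'|=|W|/q$.

Given $v_1,\ldots,v_k\in V$ with $k\leq 4$, let $k_e=|\{i:v_i\in e\}|$. As $\sum_ez_ek_e=k$, we have $\E(\xi_{v_1}\cdots\xi_{v_k})=q^\lambda$, where
\[
\lambda=k-\sum_{e:k_e\geq1}z_e=\sum_{e:k_e\geq1}z_e(k_e-1)\leq\sum_ez_e\binom{k_e}{2}=\sum_{i<j}z(v_i,v_j).
\]
As $0\leq\theta\lambda\leq1$, we have $0\leq q^\lambda-1\leq2\theta\lambda$, so \ref{B2} holds with $\rho(u,v)=2\theta z(u,v)$. Since $\sum_uz(u,v)\leq3$, it follows that $\xi$ has dependence at most $6\theta$. Applying Lemma~\ref{lem:stable} to $t\one_W$ and dividing by $qt$ gives
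\[
\E f(qt\one_{W'})/(qt)\geq(1-\theta)\phi-18\theta^2t|W|.
\]

Let $Q$ be the set of selected edges of $\cH$ which meet no other selected edge. This is a matching in $\cH[W\setminus W']$. For each $e\in E(\cH)$, the other edges meeting $e$ have total weight at most $3-z_e$, so $e\in Q$ with probability at least
\[
(1-q^{-z_e})q^{z_e-3}=(q^{z_e}-1)q^{-3}\geq\theta z_e(1-3\theta).
\]
Taking expectations in $\nu(W)\geq|Q|+\nu(W')$, and using the definition of $g(qt)$, we conclude that
\begin{align*}
\nu(W)&\geq(\theta-3\theta^2)\phi+(1-\theta)\phi-18\theta^2t|W|-g(qt)\cdot qt\,\E|W'|\\
&\geq\phi-\big(g(qt)+21\theta^2\big)t|W|.
\end{align*}
This proves \eqref{eq:rec}.
\end{proof}

\section{{\boldmath Disjoint transversals in equi-$n$-squares}}\label{sec:deduce}

\subsection{Proof of Theorem~\ref{thm:one}}

We now construct the multigraph $K$ and the hypergraph $\cH$ described in Section~\ref{sec:sketch}.

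\begin{proof}[Proof of Theorem~\ref{thm:one}]
By taking $C$ large, we can assume that $n$ is large. Let
\[
m=\lceil n^{2/5}\rceil,\qquad h=n^{9/10},\qquad\text{and}\qquad\theta=2n^{-1/10}\leq 1/4.
\]
Let $X$ be the set of the $3n$ rows, columns, and symbols. A \emph{line} is a row or a column, and the \emph{coordinates} of a cell are its row, column, and symbol. A \emph{block} is a set of $m$ cells of $F$ which lie in one line and have the same symbol. Take a maximal collection $\cB$ of disjoint blocks.

Form a multigraph $K$ by starting with the vertex set $X$ and adding
\begin{itemize}
\item for each $B\in\cB$, an edge $b_B$ joining the line of $B$ to the symbol of $B$, and
\item for each $p\in X$, a pendant edge $b_p$ joining $p$ to a new vertex.
\end{itemize}
Apart from the pendant edges, every edge joins a line to a symbol, so $K$ is bipartite. It has $6n$ vertices and at most $n^2+3n$ edges.

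Let $\cH$ have vertex set $E(K)$ and the following edge $e_c$ for each cell $c\in F$. If $c\in B\in\cB$, then $e_c=\{b_B,b_p\}$, where $p$ is the line through $c$ other than the line of $B$. Otherwise, $e_c$ consists of the three pendant edges at the coordinates of $c$. Distinct cells give distinct edges, and in both cases the following holds.
\begin{enumerate}[label=\textbf{C}]
\item The members of $e_c$ cover each coordinate of $c$ exactly once, and cover no other element of $X$.\label{C}
\end{enumerate}
Consequently, if $M$ is a matching in $K$, then each matching in $\cH[M]$ corresponds to a transversal in $F$. Indeed, if $e_c,e_{c'}\subset M$ and the cells $c,c'$ share a coordinate $p$, then both $e_c$ and $e_{c'}$ contain the unique edge of $M$ at $p$.

Writing $d(b)$ for the degree of $b$ in $\cH$, so that $d(b_B)=m$, define
\[
y_{b_B}=\frac{m}{D+h},\qquad y_{b_p}=\frac{d(b_p)+h}{D+h},\qquad\text{and}\qquad w_e=\frac{1}{(D+h)\,y^e}.
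\]
By \ref{C}, for each $p\in X$, the sum of $d(b)$ over the edges $b$ of $K$ at $p$ is the number of cells of $F$ with coordinate $p$, and so is at most $D$. Thus, $y$ is a fractional matching in $K$. Giving each edge of $\cH$ weight $1/(D+h)$ is $y$-feasible, so $f(y)\geq|F|/(D+h)$.

We now check \eqref{eq:w}. As $D+h\leq 2n$, the edges of size 2 have $w_e\leq 2n/(mh)\leq 2n^{-3/10}$, and those of size 3 have $w_e\leq(2n)^2/h^3=4n^{-7/10}$. A pair of vertices of $\cH$ which includes some $b_B$ lies in at most one edge, and that edge has size 2. A pair $b_p,b_{p'}$ lies only in edges of size 3, one for each cell of $F$ outside the blocks of $\cB$ which has both $p$ and $p'$ as coordinates. If $p$ and $p'$ are a line and a symbol, then there are at most $m-1\leq n^{2/5}$ such cells by the maximality of $\cB$. Otherwise, there is at most one. Each pair therefore has total weight at most $4n^{-3/10}\leq\theta^3$.

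Let $M$ be the matching in $K$ given by Lemma~\ref{lem:round}, noting that $|M|\leq3n$. By Lemma~\ref{lem:nibble} with $W=M$, there is a transversal $T\subset F$ with
\[
|T|=\nu(M)\geq f(y)-O(\theta n\log n)\geq\frac{|F|}{D+h}-O(n^{9/10}\log n),
\]
where the implied constants are absolute. Multiplying by $D+h\leq 2n$ and using $h|T|\leq n^{19/10}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to check that the errors grow slowly when transversals are removed one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eps<1/40$, and suppose first that $n$ is large. Let $R=Cn^{19/10}\log n$, with $C$ as in Theorem~\ref{thm:one}. Given an equi-$n$-square, choose $T_1,\ldots,T_n$ in turn, each a largest transversal among the cells not yet used. Let $A_i=\sum_{j\leq i}(n-|T_j|)$, so that $A_0=0$.

Let $0\leq i<n$ and $D=n-i$. After $T_1,\ldots,T_i$ are removed, there are $nD+A_i$ cells left, and each row has at least $D$ of them. Thus, there is a set of $A_i$ cells whose deletion leaves exactly $D$ in each row. The same is true for columns and for symbols. Deleting the union of these three sets leaves at least $nD-2A_i$ cells, to which Theorem~\ref{thm:one} applies. Therefore,
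\begin{equation}\label{eq:greedy}
n-|T_{i+1}|\leq\frac{2A_i+R}{D}.
\end{equation}
It follows that $2A_{i+1}+R\leq(1+2/D)(2A_i+R)$. As $(D-1)^2(1+2/D)\leq D^2$, the quantity $(n-i)^2(2A_i+R)$ is non-increasing in $i$, and so is at most $n^2R$. For each integer $i$ with $0\leq i\leq n-n^{1-\eps}$, \eqref{eq:greedy} now gives
\[
n-|T_{i+1}|\leq\frac{n^2R}{(n-i)^3}\leq Cn^{9/10+3\eps}\log n\leq n^{1-\eps},
\]
as $4\eps<1/10$ and $n$ is large. There are more than $n-n^{1-\eps}$ such integers $i$, so we have the required transversals whenever $n\geq n_0$, for some $n_0$.

Finally, decrease $\eps$ until $n-n^{1-\eps}\leq1$ for all $n<n_0$. This only weakens the conclusion for $n\geq n_0$, while for $n<n_0$ a single cell now suffices.
\end{proof}

\end{document}
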